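\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{Best possible error bounds for Liouville-Green expansions of exponential form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liouville-Green (WKBJ) expansions with coefficients in the exponent are considered for the equation $d^2W/d\xi^2=\{u^2+\psi(\xi)\}W$, on arbitrary progressive paths in the complex plane. Dunster's error bound is replaced, under the same hypotheses, by a smaller computable bound whose constants cannot be improved. Bounds that are uniform in the number of terms are then derived. On a straight path passing at a distance $d$ from a singularity, the error at optimal truncation is at most $\{C+o(1)\}e^{-2|u|d}$, and the best constant $C$ is found. On a general unbounded path the exponential rate can be up to twice as large. The worst-case error at optimal truncation is determined in this setting to within a constant factor. The results are applied to modified Bessel functions of large order.
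\end{abstract}

\section{Introduction and main results}\label{sec1}

Our subject is the accuracy of Liouville-Green (L-G) expansions for the equation $d^2w/dz^2=\{u^2f(z)+g(z)\}w$, in which $u\ne0$ is a real or complex parameter. Away from the zeros of $f$, the variables $\xi=\int f^{1/2}dz$ and $W=f^{1/4}w$ bring it to the form
\begin{equation}\label{ode}
d^2W/d\xi^2=\{u^2+\psi(\xi)\}W,
\end{equation}
with $\psi$ analytic in a domain $\Delta$ (see \cite[chap.~10]{Olver}). This has the formal solution $\exp\{u\xi+\sum_{s\ge1}E_s(\xi)u^{-s}\}$, where $E_s'=F_s$ and
\begin{equation}\label{rec}
F_1=\tfrac12\psi,\qquad F_{s+1}=-\tfrac12F_s'-\tfrac12\sum_{j=1}^{s-1}F_jF_{s-j}\quad(s\ge1).
\end{equation}
A second solution is obtained on changing the sign of $u$, so it suffices to treat the first.

Throughout, $\cL$ is a \emph{progressive} path in $\Delta$ from $\alpha$ to $\xi$. This means that it is piecewise smooth and that $\Rea(ut)$ is nondecreasing along it. The point $\alpha$ may be at infinity. Integrals are taken along $\cL$, and $E_s(\xi)=\int_\alpha^\xi F_s\,dt$. For $n\ge1$ let
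\begin{equation}\label{tau}
\tau_n(u,t)=\sum_{s=1}^{n-1}\frac{F_s(t)}{u^s},\qquad
S_n(u,\xi)=\int_\alpha^\xi\tau_n\,dt .
\end{equation}
By \eqref{rec}, the residual $\theta_n=(\psi-2u\tau_n-\tau_n'-\tau_n^2)/(2u)$ is given by
\begin{equation}\label{theta}
\theta_n(u,t)=\frac{F_n(t)}{u^n}-\frac1{2u}\sum_{\substack{1\le j,k\le n-1\\ j+k\ge n}}\frac{F_j(t)F_k(t)}{u^{j+k}}.
\end{equation}
We suppose that
\[
\Theta=\int_\alpha^\xi|\theta_n\,dt|,\qquad \cT=\int_\alpha^\xi|\tau_n\,dt|
\]
are finite. Then \eqref{ode} has a unique solution
\begin{equation}\label{W}
W=e^{S_n}\{e^{u\xi}+\varepsilon_n\}=\exp\{u\xi+S_n+\delta_n\}
\end{equation}
for which $e^{-ut}\varepsilon_n$ and $e^{-ut}\varepsilon_n'$ tend to zero as $t\to\alpha$. The second form applies where $W\neq0$. The main theorem of Dunster \cite[theorem 1.1]{Dunster}, in whose notation $T_n=u\tau_n$ and $\chi_n=2u^n\theta_n$, states that
\begin{equation}\label{old}
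|e^{-u\xi}\varepsilon_n|,\ |u^{-1}e^{-u\xi}\varepsilon_n'|\le2\Theta\exp(4\cT+2\Theta).
\end{equation}
He deduces that $|\delta_n|\le-\ln\{1-2\Theta\exp(4\cT+2\Theta)\}$. He also sharpens these bounds by computing further terms, a device which is unavailable once the series is truncated optimally.

Bounds with explicit dependence on $n$ have since been found. Nemes \cite{Nemes}, building on \cite{DLS}, used Borel summation to treat the classical form of the expansion on horizontal half-lines, with $\Rea u>\sigma>0$. If the half-line is at a distance $d$ from the boundary of $\Delta$, his bound is a multiple of $\{n^{-1}+(\Rea u-\sigma)^{-1}\}\,n!/(2r|u|)^n$, for any $r<d$ and with a constant depending on $r$. In the oscillatory case, which this excludes, Arnold, Klein, K\"orner and Melenk \cite{AKKM} obtained an error $O(e^{-c|u|})$ at optimal truncation for some $c>0$. For meromorphic coefficients, the singularities of the Borel transform are described by Nikolaev \cite{Nikolaev}. Precise results at optimal truncation were proved for two-level adiabatic systems by Betz and Teufel \cite{BT}.

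We first sharpen \eqref{old} without any further hypothesis. Define
\begin{align}
\kappa&=\int_\alpha^\xi|\theta_n(u,t)|\exp\Big\{2\int_t^\xi|\tau_n\,ds|\Big\}|dt|,\label{kappa}\\
\lambda&=\int_\alpha^\xi\Big|\theta_n(u,t)\exp\Big\{-2\int_t^\xi(u+\tau_n)\,ds\Big\}dt\Big|,\label{lambda}
\end{align}
so that $\lambda\le\kappa\le\Theta e^{2\cT}$.

\begin{theorem}\label{thm1}
For every $n\ge1$ and $u\ne0$,
\begin{equation}\label{eps}
|e^{-u\xi}\varepsilon_n|,\ |u^{-1}e^{-u\xi}\varepsilon_n'|\le e^{2\cT}(e^{2\Theta}-1).
\end{equation}
If $\kappa+\lambda<1$, then $W(\xi)\ne0$ and, for a suitable branch of $\delta_n$,
\begin{equation}\label{disc}
\Big|\delta_n-\int_\alpha^\xi\theta_n\,dt\Big|\le-\ln(1-\kappa-\lambda)-\Theta .
\end{equation}
Moreover,
\begin{equation}\label{delta}
|\delta_n|\le-\ln(1-\kappa-\lambda),\qquad
\Big|\frac{W'}{W}-u-\tau_n\Big|\le\frac{2|u|\lambda}{1-\kappa-\lambda}.
\end{equation}
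When $2\kappa<1$, the branch is the one that vanishes at $\alpha$ and is continuous on $\cL$.
\end{theorem}

\textbf{Remark 1}. Both \eqref{eps} and the first bound in \eqref{delta} are smaller than their counterparts in \cite{Dunster} whenever $\Theta>0$. In section \ref{sec2} we show the following.
\begin{itemize}
\item[(i)] For $n=1$, \eqref{disc} and the first bound in \eqref{delta} are best possible for all values of $\kappa$ and $\lambda$, and the condition $\kappa+\lambda<1$ cannot be relaxed.
\item[(ii)] For every $n$, the leading terms $2\Theta$ in \eqref{eps} and $\kappa+\lambda$ in \eqref{delta} cannot be multiplied by a constant less than $1$.
\item[(iii)] For every $n\ge2$, the coefficient $2$ of $\cT$ in \eqref{eps} cannot be reduced.
\end{itemize}

\textbf{Remark 2}. Suppose that the $F_s$ are bounded and integrable, and that $\Rea(u\,dt)\ge c|u\,dt|$ on $\cL$ with $c>0$. Then $\lambda=O(u^{-n-1})$ for fixed $n$. Thus \eqref{disc} encloses the error, which is $O(u^{-n})$, in a disc of radius $O(u^{-n-1})$.

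\medskip
To let $n$ grow with $u$, we describe the analyticity of $\psi$ by two measurable functions $\beta$ and $\rho$ on $\cL$, such that
\begin{equation}\label{H}
|\psi^{(l)}(t)|\le\frac{\beta(t)\,(l+1)!}{\rho(t)^{l+2}}\qquad(l\ge0,\ t\in\cL),
\end{equation}
and
\begin{equation}\label{H2}
\rho(t)\ge d>0,\qquad 0\le\beta(t)\le\beta_*,\qquad d\int_\alpha^\xi\frac{\beta(t)}{\rho(t)^2}|dt|\le M .
\end{equation}
Norms of the type \eqref{H} were used in \cite{BT}.

The condition \eqref{H} is mild. If $\psi$ is analytic and bounded in the disc $|\zeta-t|<\rho$, it holds at $t$ with $\beta=\rho^2\sup|\psi|$. It also holds when the disc reaches a turning point, where $\psi$ grows like an inverse square. Indeed, suppose that $\psi$ is analytic in the disc and
\begin{equation}\label{tp}
|\psi(\zeta)|\le\sum\nolimits_kC_k|\zeta-\xi_k|^{-2},\qquad |\xi_k-t|\ge\rho .
\end{equation}
The mean of $|\zeta-\xi_k|^{-2}$ on $|\zeta-t|=r$ is at most $(\rho^2-r^2)^{-1}$. Cauchy's formula with $r^2=l\rho^2/(l+2)$ therefore gives \eqref{H} with $\beta=e\sum C_k$.

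We write
\begin{equation}\label{A}
A(\beta)=\frac1\pi\cos\Big(\pi\sqrt{\tfrac14-\beta}\Big)=\beta\prod_{k=1}^\infty\Big\{1+\frac{\beta}{k(k+1)}\Big\}\le\beta e^\beta,
\end{equation}
and
\begin{equation}\label{omega}
\omega_s(t)=\frac{A(\beta(t))\,s!}{\rho(t)\{2|u|\rho(t)\}^s},\qquad J_s=\int_\alpha^\xi\omega_s(t)|dt| .
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{H} and \eqref{H2}, and let $\Omega=\{1+A(\beta_*)/(|u|d)\}e^{6J_1}$. If $1\le n\le2|u|d$ and $2\Omega J_n<1$, then
\begin{equation}\label{apriori}
\Big|\delta_n-\frac{E_n(\xi)}{u^n}\Big|\le-\ln(1-2\Omega J_n)-J_n .
\end{equation}
In particular, let $\cL$ lie on a straight line through a point $t_0$, let $\beta>0$ be constant, and let $\rho(t)\ge(d^2+|t-t_0|^2)^{1/2}$. Then for $n=\lfloor2|u|d\rfloor$, as $|u|d\to\infty$,
\begin{equation}\label{stokes}
|\delta_n|\le\Big\{2\cos\Big(\pi\sqrt{\tfrac14-\beta}\Big)+O\big((|u|d)^{-1/2}\big)\Big\}e^{-2|u|d},
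\end{equation}
with an implied constant depending only on $\beta$. For no $\beta$, and for no choice of $n$, can the constant $2\cos(\pi\sqrt{1/4-\beta})$ be reduced.
\end{theorem}

The rate in \eqref{stokes} is governed by the closest approach of the whole path to a singularity. If $\xi$ lies well beyond that point the true error can be far smaller. Our last theorem determines how much smaller. Let
\begin{equation}\label{R}
R=\min\Big\{2d,\ \inf_{t\in\cL}\Big[\rho(t)+\frac{\Rea\{u(\xi-t)\}}{|u|}\Big]\Big\},
\end{equation}
so that $d\le R\le2d$.

\begin{theorem}\label{thm3}
Assume \eqref{H} and \eqref{H2}, and let $\cL$ have infinite length. There are constants $C$ and $u_0$, depending only on $\beta_*$ and $M$, such that for $|u|d\ge u_0$ and every $n\ge1$
\begin{equation}\label{alln}
|\delta_n|\le C\Big\{\frac{n!}{(2|u|R)^n}+|u|d\,e^{-4|u|d}\Big\}.
\end{equation}
Consequently, for $n=\lfloor2|u|R\rfloor$,
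\begin{equation}\label{opt}
|\delta_n|\le C\big\{(|u|d)^{1/2}e^{-2|u|R}+|u|d\,e^{-4|u|d}\big\}.
\end{equation}

Conversely, there are absolute constants $\beta_*,M,c,u_1>0$ with the following property. Given $d>0$, $R\in[d,2d]$, $u\ge u_1/d$ and $n\ge1$, there exist an entire function $\psi$ and a path $\cL$ that satisfy the hypotheses with these values, and for which $|\delta_n|$ is at least the right-hand side of \eqref{opt} with $C$ replaced by $c$.
\end{theorem}

\textbf{Remark 3}. Suppose that $u>0$, $\cL$ is a horizontal half-line, and $|\rho(t)-\rho(t')|\le|t-t'|$. Then $R=\min\{\rho(\xi),2d\}$. The radius $r<d$ of \cite{Nemes} is thus replaced by the local radius at $\xi$, up to twice the distance $d$.

\textbf{Remark 4}. Both exponents and both powers of $|u|$ in \eqref{opt} are best possible over the class \eqref{H}, \eqref{H2}. The function $\psi$ that shows this depends on $u$. In contrast to theorems \ref{thm1} and \ref{thm2}, we have not computed the constants in theorem \ref{thm3}.

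\medskip
The paper is organised as follows. Theorem \ref{thm1} and its sharpness occupy section \ref{sec2}. In section \ref{sec3} we bound the coefficients and prove theorem \ref{thm2}, and in section \ref{sec4} we prove theorem \ref{thm3}. Section \ref{sec5} contains the application to modified Bessel functions.

\section{Proof and sharpness of theorem 1.1}\label{sec2}

We omit the suffix $n$, and use a dot for differentiation with respect to arc length. The function $h=1+e^{-ut}\varepsilon=\exp(-ut-S)W$ satisfies
\begin{equation}\label{h}
h''+2(u+\tau)h'=2u\theta h .
\end{equation}
We split it into forward and backward waves, in the manner of Bremmer, by setting $b=-h'/(2u)$ and $a=h-b$. Then
\begin{equation}\label{ab}
a'=\theta h+2\tau b,\qquad b'=-2ub-(\theta h+2\tau b),
\end{equation}
and the conditions at $\alpha$ read $a\to1$, $b\to0$. Equivalently,
\begin{equation}\label{volterra}
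a(t)=1+\int_\alpha^t(\theta h+2\tau b)\,ds,\qquad
b(t)=-\int_\alpha^te^{-2u(t-s)}(\theta h+2\tau b)\,ds .
\end{equation}
The exponential has modulus at most $1$, so successive approximation yields a unique bounded solution. Moreover $B=\max(|a-1|,|b|)$ satisfies
\[
B(t)\le\int_\alpha^t\{|\theta|+2(|\theta|+|\tau|)B\}|ds| .
\]
By Gronwall's inequality,
\[
B(\xi)\le\int_\alpha^\xi|\theta(t)|\exp\Big\{2\int_t^\xi(|\theta|+|\tau|)|ds|\Big\}|dt|\le\tfrac12e^{2\cT}(e^{2\Theta}-1).
\]
Since $e^{-u\xi}\varepsilon=a-1+b$ and $u^{-1}e^{-u\xi}\varepsilon'=a-1-b$, this proves \eqref{eps}.

Now suppose that $\kappa+\lambda<1$. We pass to a Riccati equation; for a different use of such equations in error estimation see \cite{FS}. As long as $a\ne0$, the ratio $w=b/a$ satisfies
\begin{equation}\label{ric}
w'=-2uw-2\tau w(1+w)-\theta(1+w)^2,\qquad a'/a=\theta+(\theta+2\tau)w .
\end{equation}
Let $\kappa(t)$ denote \eqref{kappa} with $\xi$ replaced by $t$, so that $\dot\kappa=2|\tau|\kappa+|\theta|$. The term $-2uw$ cannot increase $|w|$ on a progressive path. Hence $\eta=|w|/(1+|w|)$ satisfies $\dot\eta\le2|\tau|\eta+|\theta|$ almost everywhere. It follows that $\eta\le\kappa(t)$, that is,
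\begin{equation}\label{w1}
1+|w(t)|\le\{1-\kappa(t)\}^{-1}.
\end{equation}
The second equation in \eqref{ric} now gives
\begin{equation}\label{loga}
\Big|\frac{a'}a-\theta\Big|\le\frac{(|\theta|+2|\tau|)\kappa(t)}{1-\kappa(t)}=\frac{\dot\kappa(t)}{1-\kappa(t)}-|\theta| .
\end{equation}
Therefore $a$ cannot vanish on $\cL$, and integration yields
\begin{equation}\label{loga2}
\Big|\ln a(\xi)-\int_\alpha^\xi\theta\,dt\Big|\le-\ln(1-\kappa)-\Theta,\qquad
\Big|\frac{a(t)}{a(\xi)}\Big|\le\frac{1-\kappa(t)}{1-\kappa}.
\end{equation}
Combining the last inequality with \eqref{w1}, we get $|h(t)|\le|a(\xi)|/(1-\kappa)$ on $\cL$. On the other hand, by \eqref{ab},
\[
b(\xi)=-\int_\alpha^\xi\theta h\exp\Big\{-2\int_t^\xi(u+\tau)\,ds\Big\}dt .
\]
Hence $|w(\xi)|\le\lambda/(1-\kappa)<1$. We take $\delta=\ln a(\xi)+\ln\{1+w(\xi)\}$, with the principal value of the second logarithm. That logarithm has modulus at most $-\ln\{1-\lambda/(1-\kappa)\}$. Adding this to the first bound in \eqref{loga2} gives \eqref{disc}, and so also the first bound in \eqref{delta}. The second follows from
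\begin{equation}\label{rw}
W'/W-u-\tau=h'/h=-2uw/(1+w).
\end{equation}
If $2\kappa<1$, then $|w|<1$ on all of $\cL$ by \eqref{w1}, so $\delta$ is continuous. This completes the proof.

\medskip
We next verify remark 1, taking $u=1$ and $\alpha=0$.

(i) Let $0<\lambda_0\le\kappa_0$ with $\kappa_0+\lambda_0\le1$. Choose $\xi$ with $e^{-2\xi}=-\lambda_0/\kappa_0$. The segment $[0,\xi]$ is progressive. Take $n=1$ and
\[
\psi=\psi_k(t)=-2\kappa_0(k+1)\xi^{-1}(1-t/\xi)^k .
\]
Then $\tau=0$, and $\theta\,dt$ is a negative measure of mass $\kappa_0$ which concentrates at $0$ as $k\to\infty$. Thus $\kappa=\Theta=\kappa_0$ and $\lambda\to\lambda_0$. Also $h'=-2b$ is bounded uniformly in $k$, and $h(0)=1$. So by \eqref{volterra}
\[
h(\xi)=1+\int_0^\xi\{1-e^{-2(\xi-t)}\}\theta h\,dt\to1-\kappa_0-\lambda_0 .
\]
If $\kappa_0+\lambda_0<1$, equality holds in the limit in \eqref{disc} and in the first bound of \eqref{delta}. If $\kappa_0+\lambda_0=1$, then $|\delta|\to\infty$.

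(ii) For general $n$, take $\psi=\epsilon P$, where $P$ is a polynomial with $(-2)^{1-n}P^{(n-1)}=\psi_k$. As $\epsilon\to0$ we have $\tau=O(\epsilon)$ and $\theta=\frac12\epsilon\psi_k+O(\epsilon^2)$. Hence
\[
h(\xi)-1=\tfrac12\epsilon\int_0^\xi\{1-e^{-2(\xi-t)}\}\psi_k\,dt+O(\epsilon^2).
\]
Letting $\epsilon\to0$ and then $k\to\infty$, we obtain $|\delta|/(\kappa+\lambda)\to1$. When $\lambda_0=\kappa_0$ we also obtain $|h(\xi)-1|/(2\Theta)\to1$.

(iii) Let $n\ge2$, let $\psi=i\epsilon$ be constant with $\epsilon>0$ small, and let $\cL=[0,iL]$. Then $\tau=\frac12i\epsilon+O(\epsilon^2)$ and $\theta=O(\epsilon^2)$ are constant. With $\gamma=(1+i\epsilon)^{1/2}$,
\[
2\gamma h=(\gamma+1+\tau)e^{(\gamma-1-\tau)t}+(\gamma-1-\tau)e^{-(\gamma+1+\tau)t}.
\]
Here $\gamma-1-\tau\ne0$ for small $\epsilon$, because $\tau$ is a polynomial in $\epsilon$ and $\gamma$ is not. Consequently $L^{-1}\ln|h(iL)|\to\epsilon+O(\epsilon^2)$ as $L\to\infty$, while $\cT/L=\frac12\epsilon+O(\epsilon^2)$ and $\Theta/L=O(\epsilon^2)$. So no bound of the form $C\exp(c\cT+C\Theta)$ can hold with $c<2$.

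\section{Late coefficients and proof of theorem 1.2}\label{sec3}

We shall use the inequality
\begin{equation}\label{fact}
\sum_{j=1}^{s-1}j!\,(s-j)!\le4(s-1)!\qquad(s\ge1).
\end{equation}
It holds because the two extreme terms equal $(s-1)!$ and each of the others is at most $2(s-2)!$.

\begin{lemma}\label{lem1}
If \eqref{H} holds at $t$, then $|F_s(t)|\le|u|^s\omega_s(t)$ for all $s\ge1$. If also $n\le2|u|\rho(t)$, then
\begin{equation}\label{pointwise}
|\tau_n(\pm u,t)|\le3\omega_1(t),\qquad
\Big|\theta_n(\pm u,t)-\frac{F_n(t)}{(\pm u)^n}\Big|\le\frac{A(\beta(t))}{|u|\rho(t)}\,\omega_n(t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and write $\beta$, $\rho$ and $A$ for the values there. By \eqref{H}, the Taylor series of $\psi(t+x)$ in $x$ is majorised by that of $\beta(\rho-x)^{-2}$. By induction from \eqref{rec}, that of $F_s(t+x)$ is majorised by that of $c_s(\rho-x)^{-s-1}$, where
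\[
c_1=\tfrac12\beta,\qquad c_{s+1}=\tfrac12(s+1)c_s+\tfrac12\sum_{j=1}^{s-1}c_jc_{s-j}.
\]
(For $\beta=5/36$ these are the Airy function coefficients of \cite{DGS}.)

For the particular function $\psi=-\beta\xi^{-2}$, \eqref{rec} gives $F_s=-c_s\xi^{-s-1}$. Hence the formal series
\[
h=\exp\Big\{\sum_{s\ge1}\frac{c_s}{s\xi^s}\Big\}=\sum_{s\ge0}\frac{a_s}{\xi^s}
\]
satisfies $h''+2h'=-\beta\xi^{-2}h$. This means that $2(s+1)a_{s+1}=\{s(s+1)+\beta\}a_s$. As the $c_s$ are nonnegative, we deduce that
\[
c_s\le sa_s=\frac{s!}{2^s}\,\beta\prod_{k=1}^{s-1}\Big\{1+\frac\beta{k(k+1)}\Big\}\le\frac{A\,s!}{2^s},
\]
which is the first assertion.

If $n\le2|u|\rho$, then $\omega_1\ge\dots\ge\omega_n$. For $n\ge2$ it follows that $|\tau_n|\le\omega_1+(n-2)\omega_2\le3\omega_1$, while $\tau_1=0$. In \eqref{theta} there are $j$ values of $k$ for each $j$, all at least $n-j$. By \eqref{fact}, the double sum is therefore bounded by
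\[
\sum_{j=1}^{n-1}j\,\omega_j\omega_{n-j}=\frac n2\sum_{j=1}^{n-1}\omega_j\omega_{n-j}\le\frac{2A}\rho\,\omega_n .\qedhere
\]
\end{proof}

We now prove theorem \ref{thm2}. Put $\Theta^*=\{1+A(\beta_*)/(|u|d)\}J_n$. The lemma gives
\[
\cT\le3J_1,\qquad\Theta\le\Theta^*,\qquad\Big|\int_\alpha^\xi\theta_n\,dt-\frac{E_n(\xi)}{u^n}\Big|\le\Theta^*-J_n .
\]
The right-hand side of \eqref{disc} is at most $-\ln(1-2e^{6J_1}\Theta)-\Theta$, which increases with $\Theta$. Replacing $\Theta$ by $\Theta^*$ and adding the last inequality, we obtain \eqref{apriori}.

For \eqref{stokes}, write $A=A(\beta)$ and $\Lambda=2|u|d$, and let $n=\lfloor\Lambda\rfloor$. Then $\Omega=1+O(1/n)$, and by Stirling's formula
\[
J_n\le\frac{A\,n!}{\Lambda^n}\int_{-\infty}^\infty\frac{dx}{(1+x^2)^{(n+1)/2}}
=\frac{A\,n!}{\Lambda^n}\,\frac{\sqrt\pi\,\Gamma(\frac12n)}{\Gamma(\frac12n+\frac12)}
=2\pi Ae^{-\Lambda}\{1+O(1/n)\}.
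\]
Integrating \eqref{rec} with $s=n-1$, and using lemma \ref{lem1} and \eqref{fact}, we also have
\[
\Big|\frac{E_n(\xi)}{u^n}\Big|\le\frac{2A(n-1)!}{\Lambda^n}+\frac{4A}{n(n-1)}J_n=O(n^{-1/2}e^{-\Lambda}).
\]
These two estimates and \eqref{apriori} give \eqref{stokes}.

To see that the constant is best possible, let $u>0$ and $\psi=-\beta\xi^{-2}$. Let $\cL$ ascend the line $\Rea t=d$ from $d-i\infty$. The hypotheses hold with $\rho(t)=|t|$. With $\mu=\sqrt{1/4-\beta}$, the solution \eqref{W} is
\[
W=(2\zeta/\pi)^{1/2}K_\mu(\zeta),\qquad\zeta=u\xi e^{\pi i}.
\]
We use the connection formula $K_\mu(ze^{\pi i})=2\cos(\pi\mu)K_\mu(z)-K_\mu(ze^{-\pi i})$, together with $K_\mu(z)\sim(\pi/2z)^{1/2}e^{-z}$ for $|\arg z|\le\pi$ (see \cite[chap.~7]{Olver}). Since $E_s(\xi)=c_s/(s\xi^s)$, we find for every $n$ that
\[
e^{\delta_n}=1+2i\cos(\pi\mu)e^{-2u\xi}+o(1)\qquad(\xi\to d+i\infty).
\]
Choosing $\Ima\xi$ so that the middle term is negative, we conclude for large $u$ that $\limsup|\delta_n|\ge2\cos(\pi\mu)e^{-2ud}$. This completes the proof.

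\section{Proof of theorem 1.3}\label{sec4}

Two ideas are involved. The logarithmic derivative of $W$ is estimated by letting the number of terms increase along the path. Its integral is then expressed by a formula whose error is quadratic in the residuals, and this is what doubles the exponent.

By scaling we may take $d=1$, so that $1\le R\le2$ and $\rho(\xi)\ge R$. The letter $C$ denotes constants depending only on $\beta_*$ and $M$, and ``large'' has the same meaning. The function $\varphi=A(\beta)/\rho^2$ satisfies $\varphi\le C$ and $\int|\varphi\,dt|\le C$. By lemma \ref{lem1},
\begin{equation}\label{Fs}
|F_s(t)|\le\varphi(t)\,s!/2^s,\qquad|F_s(\xi)|\le C\,s!/(2R)^s .
\end{equation}
By \eqref{Fs} and \eqref{rec}, both $F_s$ and $F_s'$ are integrable on a path of infinite length. Hence $F_s\to0$ at $\alpha$, and $W$ does not depend on $n$.

Since $k!\le e\sqrt k\,(k/e)^k$, the same lemma shows that for $k\le\min\{2|u|\rho(t),4|u|\}$
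\begin{equation}\label{small}
\omega_k(t),\ |\theta_k(\pm u,t)|\le C\varphi(t)\sqrt k\,e^{-k},\qquad|\tau_k(\pm u,t)|\le C\varphi(t)/|u| .
\end{equation}

Let $Y=W'/W$ and $r_k=Y-u-\tau_k(u,t)$, and put
\begin{equation}\label{mN}
m=\lfloor2|u|\rfloor,\qquad N=\lfloor2|u|R\rfloor,\qquad\text{so that}\quad m\le N\le2m+1 .
\end{equation}
Apply theorem \ref{thm1} with $n=m$ to each initial part of $\cL$. For large $|u|$ it shows that $W$ has no zero on $\cL$, and that
\begin{equation}\label{rm}
|r_m(t)|\le C|u|\sqrt m\,e^{-m}\qquad(t\in\cL).
\end{equation}

\subsection{The logarithmic derivative}

\begin{lemma}\label{lem2}
For large $|u|$ we have $|r_N(\xi)|\le C|u|\sqrt N\,e^{-N}$.
\end{lemma}

\begin{proof}
Define
\[
x(t)=2\Rea\{u(\xi-t)\},\qquad k(t)=\max\{m,\,N-\lceil x(t)\rceil\}.
\]
The integer $k(t)$ increases along $\cL$ in unit steps and ends at $N$. By \eqref{R} we have $k(t)\le2|u|\rho(t)$, and clearly $k(t)+x(t)\ge N-1$.

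For $m\le k\le k(t)$, \eqref{small} and \eqref{rm} give
\[
|r_k(t)|\le|r_m(t)|+\sum_{s=m}^{k-1}\omega_s(t)\le|u| .
\]
By \eqref{rw}, the function $w$ of section \ref{sec2} with $n=k$ is $w_k=-r_k/(2u+r_k)$. Thus $|w_k|\le1$.

Consider $y(t)=e^{-x(t)}|w_{k(t)}(t)|$, which tends to zero at $\alpha$. Where $k(t)=k$ is constant, \eqref{ric} and \eqref{small} yield
\[
\dot y\le4|\tau_k|y+4e^{-x}|\theta_k|\le C\varphi\,y+C\varphi\sqrt N\,e^{-N}.
\]
Where $k(t)$ passes from $k$ to $k+1$, we have $x=N-k-1$ and
\[
|w_{k+1}-w_k|=\frac{2|u|\,|F_ku^{-k}|}{|2u+r_k|\,|2u+r_{k+1}|}\le\frac{C\sqrt N\,e^{-k}}{|u|}.
\]
So $y$ jumps by at most $C|u|^{-1}\sqrt Ne^{-N}$, and there are at most $N\le4|u|$ jumps. Gronwall's inequality now gives $|w_N(\xi)|=y(\xi)\le C\sqrt Ne^{-N}$, and the lemma follows from \eqref{rw}.
\end{proof}

\subsection{A formula with quadratic error}

Let $Z=-u+\tau_m(-u,t)$, so that $Z'+Z^2=u^2+\psi+2u\theta_m(-u,t)$. Subtracting this from $Y'+Y^2=u^2+\psi$ and dividing by $Y-Z$, we obtain
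\begin{equation}\label{identity}
Y-u=-\tau_m(-u,t)-\frac{2u\,\theta_m(-u,t)}{Y-Z}-\frac d{dt}\ln\frac{Y-Z}{2u}.
\end{equation}
This suggests the definition
\begin{multline}\label{Hdef}
H(v)=-S_m(-v,\xi)-\int_\alpha^\xi\frac{2v\,\theta_m(-v,t)\,dt}{2v+\tau_m(v,t)-\tau_m(-v,t)}\\
-\ln\Big\{1+\frac{\tau_N(v,\xi)-\tau_m(-v,\xi)}{2v}\Big\}.
\end{multline}
For large $|u|$ we have $|Y-Z-2u|\le|u|$ on $\cL$, and $Y-Z\to2u$ at $\alpha$. The integral of \eqref{identity} differs from $H(u)$ only by the presence of $r_m(t)$ in the denominator and of $r_N(\xi)$ in the logarithm. Hence, by \eqref{small}, \eqref{rm} and lemma \ref{lem2},
\begin{equation}\label{WH}
\big|\ln\{e^{-u\xi}W(\xi)\}-H(u)\big|\le C\big(me^{-2m}+\sqrt N\,e^{-N}\big).
\end{equation}

It remains to compare $H$ with the truncated series. In the next lemma, $m$ and $N$ in \eqref{Hdef} need not be given by \eqref{mN}.

\begin{lemma}\label{lem3}
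Let $v_0$ be large, and let $m$ and $N$ be positive integers with $m\le2ev_0$ and $N\le2eRv_0$. Then $H(v)+S_{m+1}(-v,\xi)$ is analytic and bounded by $C$ for $v_0\le|v|\le\infty$. Moreover $H(\infty)=0$, and the coefficient of $v^{-s}$ in $H(v)$ is $E_s(\xi)$ for $1\le s\le\min(2m,N)$.
\end{lemma}

\begin{proof}
For every $k\ge1$,
\[
\sum_{s=1}^ks!\,(e/k)^s\le e\sqrt k\sum_{s=1}^k(s/k)^s\le C\sqrt k ,
\]
because $(s/k)^s$ is at most $2^{-s}$ for $s\le k/2$, and at most $e^{-(k-s)/2}$ otherwise. For $|v|\ge v_0$, \eqref{Fs} therefore gives
\[
\sum_{s=1}^m|F_s(t)v^{-s}|\le C\varphi(t)\sqrt m,\qquad|\tau_N(v,\xi)|\le C\sqrt N .
\]
Since $m,N\le Cv_0$, the logarithm in \eqref{Hdef} is analytic and bounded. By \eqref{theta},
\[
|\theta_m(-v,t)-F_m(t)(-v)^{-m}|\le C\varphi\,m/v_0\le C\varphi .
\]
The factor multiplying $\theta_m$ in \eqref{Hdef} differs from $1$ by at most $C\sqrt m/v_0$, and $|\theta_m|\le C\varphi\sqrt m$. So the integrand differs from $F_m(t)(-v)^{-m}$ by at most $C\varphi$. This proves the first assertion.

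For the second, note that \eqref{identity}, with $v$ in place of $u$, also holds for the formal series $Y=v+\sum F_sv^{-s}$. Its coefficients are polynomials in the $F_s$ without constant term, so they are integrable and vanish at $\alpha$. Formally, $v\theta_m=O(v^{1-m})$ and
\[
\frac1{Y-Z}-\frac1{2v+\tau_m(v,t)-\tau_m(-v,t)}=O(v^{-m-2}).
\]
Truncating $Y$ in the logarithm, as in \eqref{Hdef}, changes it by $O(v^{-N-1})$. Termwise integration thus shows that $H(v)$ and $\sum E_s(\xi)v^{-s}$ agree up to terms $O(v^{-2m-1})+O(v^{-N-1})$.
\end{proof}

We apply this lemma twice. First, for large $s$, take $N=s$, $m=\lceil s/2\rceil$ and $v_0=(s+1)/(2eR)$. The polynomial $S_{m+1}$ has degree less than $s$ in $1/v$, so Cauchy's inequality gives $|E_s(\xi)|\le Cv_0^s$. That is,
\begin{equation}\label{Es}
|E_s(\xi)|\le Cs^{-1/2}\,s!/(2R)^s .
\end{equation}
For the remaining bounded values of $s$, this follows from \eqref{Fs}.

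Secondly, take $m$ and $N$ as in \eqref{mN}, and $v_0=|u|/e$. Since $N-1\le\min(2m,N)$, the difference $H(u)-S_N(u,\xi)$ is the sum of the terms of order $s\ge N$ in the series for $H(u)$. By Cauchy's inequality, the bounded part of $H$ contributes at most $C\sum_{s\ge N}e^{-s}$. The polynomial part contributes only if $m=N$, and then by at most $C\sqrt Ne^{-N}$, in view of \eqref{small}. Together with \eqref{WH}, this gives
\begin{equation}\label{dN}
|\delta_N|\le C\big(\sqrt N\,e^{-N}+|u|e^{-4|u|}\big),
\end{equation}
which is \eqref{opt}.

Now let $n$ be arbitrary. Put $\Lambda=2|u|R$ and $p_s=s!/\Lambda^s$. The least of the $p_s$ is $p_N$, and $\sqrt Ne^{-N}\le Cp_N$. By \eqref{Es},
\[
|\delta_n-\delta_N|=|S_N-S_n|\le C\sum s^{-1/2}p_s,
\]
where $s$ runs between $n$ and $N$. If $s=n+k\le N$, then
\[
\frac{p_s}{p_n}\le\prod_{i=1}^k\frac{n+i}{n+k}\le\exp\Big\{-\frac{k(k-1)}{2(n+k)}\Big\}.
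\]
If $s=n-k\ge N$, then
\[
\frac{p_s}{p_n}\le\prod_{i=1}^k\frac{s+1}{s+i}\le\exp\Big\{-\frac{k(k-1)}{2n}\Big\}.
\]
In either case $\sum s^{-1/2}p_s\le Cp_n$. With \eqref{dN}, this proves \eqref{alln}.

\subsection{The lower bound}

Again let $d=1$. In this subsection $C$ and $c$ are absolute positive constants. For large $u>0$ put $U=2u$, and define
\[
\psi(t)=U^{3/2}e^{-U}\cosh(Ut)\,e^{t^2}.
\]
Let $\cL$ run up the imaginary axis from $-i\infty$ to $i\sigma_0$, and then horizontally to $\xi=i\sigma_0+R-1$.

At $t=i\sigma$ the $j$th derivative of $\cosh(Ut)$ is bounded by $U^j$. By Cauchy's inequality on a circle of radius $2$, that of $e^{t^2}$ is bounded by $j!\,2^{-j}G(\sigma)$, where $G(\sigma)=\exp\{4-\max(|\sigma|-2,0)^2\}$. Leibniz's rule gives
\[
\frac{|\psi^{(l)}(i\sigma)|}{(l+1)!}\le2G(\sigma)\,U^{3/2}e^{-U}\max_{k\ge0}\frac{U^k}{(k+1)!}\le CG(\sigma).
\]
So \eqref{H} holds on the vertical part with $\rho=1$ and $\beta=CG$. For fixed $u$, $\psi$ tends to zero uniformly within a distance $2$ of the horizontal part as $\sigma_0\to\infty$. For large $\sigma_0$ we may therefore take $\rho=2$ and $\beta=1$ there. Then \eqref{H2} holds with absolute constants, and \eqref{R} takes the prescribed value.

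Consider \eqref{ab} with $n=1$, so that $\tau=0$ and $\theta=\psi/U$. On the imaginary axis $\theta$ is real, whence $|a|^2-|b|^2=1$ there. By \eqref{volterra}, $a$ and $e^{Ut}b$ have limits $a_\infty$ and $b_\infty$ at $i\infty$. Since $h=1+O(\sqrt Ue^{-U})$ by \eqref{eps},
\[
|b_\infty|=\sqrt Ue^{-U}\Big|\int_{-\infty}^\infty\cos(U\sigma)e^{iU\sigma-\sigma^2}h\,d\sigma\Big|\sim\tfrac12\sqrt{\pi U}\,e^{-U}\qquad(u\to\infty).
\]
Moreover $e^{-u\xi}W(\xi)=a_\infty+b_\infty e^{-U\xi}+o(1)$ as $\sigma_0\to\infty$.

Next, $\Rea S_n(u,\xi)\to0$ as $\sigma_0\to\infty$, for every $n$. Indeed, \eqref{rec} shows that $F_s(i\sigma)\in i^{s-1}\mathbb R$, so $E_s(i\infty)$ is purely imaginary for odd $s$. For even $s$, $E_s$ is a polynomial in $F_1,F_3,\dots$ (see \cite[section 1]{Dunster}), so $E_s(i\infty)=E_s(-i\infty)=0$.

Finally, let $\sigma_0\to\infty$ through values for which $a_\infty$ and $b_\infty e^{-U\xi}$ have the same argument. Then
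\[
\Rea\delta_n\to\ln\big\{(1+|b_\infty|^2)^{1/2}+|b_\infty|e^{-U(R-1)}\big\}\ge c\big(\sqrt U\,e^{-UR}+Ue^{-2U}\big).
\]
This completes the proof of theorem \ref{thm3}.

\section{Modified Bessel functions}\label{sec5}

We conclude with the example of \cite[section 5]{Dunster}, in which $u=\nu>0$ and
\[
\xi=(1+z^2)^{1/2}+\ln\frac z{1+(1+z^2)^{1/2}},\qquad\psi=\frac{z^2(4-z^2)}{4(1+z^2)^3}.
\]
The positive $z$-axis corresponds to the real $\xi$-axis. With $E_s(\xi)=\int_{-\infty}^\xi F_s\,dt$, the identifications made there read
\begin{align*}
I_\nu(\nu z)&=\frac{\nu^\nu e^{-\nu}}{\Gamma(\nu+1)(1+z^2)^{1/4}}\exp\Big\{\nu\xi+\sum_{s=1}^{n-1}\frac{E_s(\xi)}{\nu^s}+\delta_{n,1}\Big\},\\
K_\nu(\nu z)&=\Big(\frac\pi{2\nu}\Big)^{1/2}\frac1{(1+z^2)^{1/4}}\exp\Big\{-\nu\xi+\sum_{s=1}^{n-1}\frac{E_s(\xi)-E_s(\infty)}{(-\nu)^s}+\delta_{n,2}\Big\}.
\end{align*}

From \cite[chap.~10, section 7]{Olver}, the half-plane $\Rea z>0$ is mapped conformally onto the union of the strip $|\Ima\xi|<\frac12\pi$ and the half-plane $\Rea\xi>0$. On the half-lines $\Ima\xi=\pm\frac12\pi$, $\Rea\xi<0$, the function $\psi$ is real. By reflection, it is analytic in the $\xi$-plane cut along the imaginary axis from $\pm\frac12\pi i$ to $\pm i\infty$. Near the turning points $z=\pm i$ we have $\psi=O(|\xi\mp\frac12\pi i|^{-2})$. Also $\psi=O(e^{2\xi})$ as $\Rea\xi\to-\infty$, and $\psi=O(\xi^{-2})$ as $\Rea\xi\to+\infty$.

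For real $t$ take
\[
\rho(t)=\min\{|t+\tfrac12\pi i|,\ \pi\},\qquad d=\tfrac12\pi .
\]
The closed discs $|\zeta-t|\le\rho(t)$ meet the cuts only at $\pm\frac12\pi i$, if at all. Hence \eqref{tp} gives \eqref{H} with bounded $\beta$ for $|t|\le2\pi$. For $|t|>2\pi$, Cauchy's inequality gives it with $\beta(t)=O(t^{-2})$. So \eqref{H2} holds on the whole real axis.

We apply theorem \ref{thm3} with $u=\pm\nu$ and $\alpha=\mp\infty$. As in remark 3, $R=\rho(\xi)$. Thus there are absolute constants $C$ and $\nu_0$ such that, for $\nu\ge\nu_0$, $z>0$, $n\ge1$ and $j=1,2$,
\begin{equation}\label{bessel}
|\delta_{n,j}|\le C\Big\{\frac{n!}{(\nu D)^n}+\nu e^{-2\pi\nu}\Big\},\qquad D=\min\{(4\xi^2+\pi^2)^{1/2},\ 2\pi\}.
\end{equation}
For $I_\nu$ with $\xi\ge0$, a bound based on the distance of the path from the turning points, as in \cite{Nemes}, has at best $\pi$ in place of $D$. By contrast, \eqref{bessel} gives an error $O(\nu e^{-2\pi\nu})$ at optimal truncation as soon as $\xi\ge\frac12\sqrt3\,\pi$.

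The exponent $2\pi$ cannot be increased. As $z\to\infty$ we have $I_\nu(\nu z)\sim(2\pi\nu z)^{-1/2}e^{\nu z}$. Therefore $\delta_{n,1}$ tends to the remainder in Stirling's series for
\[
\ln\frac{\Gamma(\nu+1)e^\nu}{\nu^\nu\sqrt{2\pi\nu}}=\frac1\pi\int_0^\infty\frac\nu{\nu^2+x^2}\ln\frac1{1-e^{-2\pi x}}\,dx ,
\]
the integral being Binet's. The modulus of this remainder is obtained by inserting the factor $(x/\nu)^{2\lfloor n/2\rfloor}$ in the integrand. The interval $\nu\le x\le\nu+1$ alone then contributes at least a constant multiple of $\nu^{-1}e^{-2\pi\nu}$, whatever the value of $n$.

\begin{thebibliography}{9}

\bibitem{AKKM} A. Arnold, C. Klein, J. K\"orner and J. M. Melenk. Optimally truncated WKB approximation for the 1D stationary Schr\"odinger equation in the highly oscillatory regime. arXiv:2401.10141 (2024).

\bibitem{BT} V. Betz and S. Teufel. Precise coupling terms in adiabatic quantum evolution: the generic case. \emph{Comm. Math. Phys.} \textbf{260} (2005), 481--509.

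\bibitem{Dunster} T. M. Dunster. Liouville-Green expansions of exponential form, with an application to modified Bessel functions. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{150} (2020), 1289--1311; arXiv:1708.00548.

\bibitem{DGS} T. M. Dunster, A. Gil and J. Segura. Computation of asymptotic expansions of turning point problems via Cauchy's integral formula: Bessel functions. \emph{Constr. Approx.} \textbf{46} (2017), 645--675.

\bibitem{DLS} T. M. Dunster, D. A. Lutz and R. Sch\"afke. Convergent Liouville-Green expansions for second-order linear differential equations, with an application to Bessel functions. \emph{Proc. Roy. Soc. London Ser. A} \textbf{440} (1993), 37--54.

\bibitem{FS} F. Finster and J. Smoller. Error estimates for approximate solutions of the Riccati equation with real or complex potentials. \emph{Arch. Ration. Mech. Anal.} \textbf{197} (2010), 985--1009.

\bibitem{Nemes} G. Nemes. On the Borel summability of WKB solutions of certain Schr\"odinger-type differential equations. \emph{J. Approx. Theory} \textbf{265} (2021), 105562; arXiv:2004.13367.

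\bibitem{Nikolaev} N. Nikolaev. Geometry and resurgence of WKB solutions of Schr\"odinger equations. arXiv:2410.17224 (2024).

\bibitem{Olver} F. W. J. Olver. \emph{Asymptotics and special functions} (Wellesley, MA: A K Peters, 1997).

\end{thebibliography}

\end{document}
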